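\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\stbt}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{Div}
\renewcommand{\AA}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
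\newcommand{\PP}{\mathbf{P}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\ah}{\mathrm{ah}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lf}{\mathcal{L}^{\flat}_{p,\As}}
\newcommand{\Lp}{L^{(p)}_{\As}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Poles of $p$-adic Asai $L$-functions at arbitrary primes and slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Loeffler and Zerbes showed that if a Hilbert newform over a real quadratic field is ordinary at a split prime $p$, then its improved $p$-adic Asai $L$-function has a pole exactly when the form is distinguished. We construct this function, and prove the criterion, for every prime $p$ (split, inert or ramified) and every stabilisation of finite slope, including the critical ones. We also compute the residue, and prove a version of the criterion with no local hypothesis at $p$.
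\end{abstract}

\subjclass[2020]{11F41, 11F67, 11F33}

\maketitle

\section{Introduction}

\subsection{Background: complex case}

Fix a real quadratic field $F$ and a unitary cuspidal automorphic representation $\Pi$ of $\GL_2/F$, with central character $\omega_\Pi$. One calls $\Pi$ \emph{distinguished} if $\omega_\Pi|_{\QQ}=1$ and some vector of $\Pi$ has non-zero integral over $\AA^\times\GL_2(\QQ)\backslash\GL_2(\AA)$. Such representations are twists of base-changes from $\QQ$, and they can be recognised from their Asai $L$-series.

\begin{theorem}[Flicker \cite{Fl}]\label{thm:flicker}
 The function $L_{\As}(\Pi,s)$ has at most a simple pole at $s=1$, and the pole is present exactly when $\Pi$ is distinguished.
\end{theorem}

\subsection{The $p$-adic case}

From now on $\Pi$ is generated by a holomorphic newform of weight $(k,k)$, with $k\ge2$. Loeffler and Zerbes \cite{LZ} found a $p$-adic form of Theorem \ref{thm:flicker}. They move $\Pi$ in a Hida family of weight $(k+2m,k)$, interpolate the Asai $L$-values at $s=1-m$ by an ``improved'' $p$-adic $L$-function, and prove that this function has a pole at $m=0$ if and only if $\Pi$ is distinguished. Their theorem requires that $p$ be \emph{split} in $F$ and that $\Pi$ be \emph{ordinary} at $p$. Both hypotheses come from the higher Hida theory of \cite{GLZ}.

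We remove both of them. Identify $\CC$ with $\Cp$, so that the first real place of $F$ determines a prime $\pp\mid p$. Write $\Lp$ for the imprimitive Asai $L$-series without its Euler factor at $p$.

\begin{theorem}\label{thm:main}
 Let $p$ be any prime, let $\Pi$ have any level and central character, and let $\cF$ be any $\pp$-stabilisation of $\Pi$ of finite slope $h$. Over a small disc $\cW$ around $0$, with coordinate $\kappa$, the coherent cohomology classes deforming the eigensystem of $\cF$ form a non-zero finite free $\cO(\cW)$-module $\cM$ (\S\ref{sec:family}). There is an element $\Lf\in\kappa^{-1}\cM$ with the following properties.
 \begin{enumerate}
  \item $\Lf$ has a pole at $\kappa=0$ if and only if $\Pi$ is distinguished. Its residue is a classical cohomology class, and
  \[ \big\langle\cF,\Res_{\kappa=0}\Lf\big\rangle=-\tfrac12\Res_{s=1}\Lp(\cF,s). \]
  \item Let $m>0$ be an integer weight in $\cW$ with $h<k-1+2m$. Then the fibre $\cM_m$ is dual to a space of classical cusp forms of weight $(k+2m,k)$, and every normalised eigenform $\cG$ in this space satisfies
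  \[ \big\langle\cG,\Lf(m)\big\rangle=(-4)^{-m}\,\Lp(\cG,1-m). \]
  \item If $h<k-1$ and $\Pi_\pp$ is not induced from two equal characters, then $\cM$ has rank one, so that $\Lf$ is a meromorphic function on $\cW$, well-defined up to a unit.
 \end{enumerate}
\end{theorem}

A stabilisation of finite slope exists unless $\Pi_\pp$ is supercuspidal. The setting of \cite{LZ} is that of $p$ split and $h=0$; see Remark \ref{rem:compare}. Part (1) needs no bound on $h$ and no smoothness of the eigenvariety. It applies, for instance, to the twists of the base-change of an elliptic curve at an inert prime with $a_p=0$, where the slope is critical and the two Hecke parameters coincide. The element $\Lf$ is a projection of a class which exists for every $\Pi$, and Theorem \ref{thm:pole} gives a criterion in terms of this class which also covers supercuspidal $\Pi_\pp$.

\subsection{Method and related work}

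For $p$ split, Kazi and Loeffler \cite{KL} have extended the two-variable $p$-adic Asai $L$-function of \cite{GLZ} to finite-slope families, as a function meromorphic in the weight. We know of no earlier interpolation of these $L$-values when $p$ is inert or ramified.

As in \cite{GLZ,LZ}, we push an Eisenstein family forward from a modular curve; its residue is a constant, which pushes forward to a cycle class. We use the methods of higher Coleman theory \cite{BP}, but impose a condition on only one of the two Hodge--Tate periods, which makes sense for all $p$. At critical slope two things could destroy the pole: the cycle class might vanish on restriction to the resulting open set, or it might lift to a torsion class in the family. An extension theorem of Hartogs type, proved in the Appendix, excludes both. Its proof combines a cup product in the style of Howe \cite{Ho}, the differential equation of Pan \cite{Pan} and Rodr\'iguez Camargo \cite{RC}, and the existence of units of infinite order in $F$.

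We do not construct a two-variable function at non-split primes, and we do not settle the question, raised in \cite{LZ}, of whether the two-variable function is non-zero at $(0,1)$ for distinguished $\Pi$.

\section{Complex $L$-series and period integrals}

Let $D$ be the discriminant of $F$ and $\sigma_1,\sigma_2$ its real embeddings. We regard $F_\pp$ as a subfield of $\Cp$ via $\sigma_1$. Let $\varpi$ be a uniformiser of $\cO_\pp$, let $q=\#\cO_\pp/\varpi$, and normalise the valuation by $v(\varpi)=1$ and the absolute value by $|p|=p^{-1}$.

\subsection{Eigenforms and their Asai $L$-functions}

We identify cusp forms with their Whittaker functions on $\GL_2(\AA_{F,f})$, for the character $\psi$ of $\AA_F/F$ with $\psi_\infty(x_1,x_2)=\exp(2\pi i(x_2-x_1)/\sqrt D)$. This character is unramified at all finite places.

\begin{definition}
 A \emph{$\pp$-stabilisation} $\cF$ of $\Pi$ is the product of the normalised new vectors away from $\pp$ and a vector of $\Pi_\pp$ whose Kirillov function is supported in $\cO_\pp$ and has the form
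 \[ \varpi^ju\longmapsto(\lambda/q)^j\,\nu(u)\qquad(j\ge0,\ u\in\cO_\pp^\times), \]
 for some $\lambda\in\CC$ and some character $\nu$. If $\lambda\ne0$, it has \emph{finite slope} $h=v(\lambda)+[F_\pp:\QQ_p]\frac{k-2}{2}$.
\end{definition}

Stabilisations with $\lambda=0$ always exist. Fix a stabilisation $\cF$, of finite slope or not. Let $\fN$ be the prime-to-$\pp$ conductor of $\Pi$, and $N$ the prime-to-$p$ part of the positive generator of $\fN\cap\ZZ$. Let $K$ be the level group which is $\{\stbt**01\bmod\fN\}$ away from $\pp$, with
\[ K_\pp=\left\{\stbt abcd\in\GL_2(\cO_\pp): a\equiv d\equiv1\bmod p^r,\ c\equiv0\bmod p^{2r}\right\}, \]
and put $M=Np^{2r}$. We fix $r$ sufficiently large; in particular $K$ fixes $\cF$, and $M\in\fN$.

For $m\ge0$ let $S_m$ be the space of cusp forms of weight $(k+2m,k)$ and level $K$, in the unitary normalisation. It is a module over the commutative $\CC$-algebra $\TT$ generated by the centre, the elements $\stbt u001$ for $u\in\cO_\pp^\times$, and the operators $[K\stbt{\varpi_{\mathfrak l}}001K]$ for all primes $\mathfrak l$. The last of these for $\mathfrak l=\pp$ is denoted $U$, so $U\cF=\lambda\cF$. A \emph{normalised eigenform} means a $\TT$-eigenvector $\cG$ with $\cG(1)=1$ on which $\stbt u001$ acts by $\nu(u)$. Writing $\omega_\cG$ for its central character and $a^\circ_{\mathfrak a}(\cG)$ for its unitary Hecke eigenvalues, we put
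\[ \Lp(\cG,s)=L_{Np}(\omega_\cG|_\QQ,2s)\sum_{p\nmid n}a^\circ_{n\cO_F}(\cG)\,n^{-s}, \]
where $L_{Np}$ omits the Euler factors at the primes dividing $Np$. For $\cG=\cF$ this differs from $L_{\As}(\Pi,s)$ by finitely many Euler factors which are regular and non-zero at $s=1$ (cf.~\cite[Proposition 5.1.3]{LLZ18}). So Theorem \ref{thm:flicker} holds for $\Lp(\cF,s)$ as well.

\subsection{Period integrals}

Choose constants $c_b$, for $b\in p^{-r}\cO_\pp/\cO_\pp$, such that the function $\sum_bc_b\psi_\pp(by)$ on $\cO_\pp$ equals $\nu^{-1}$ on the units and $0$ elsewhere. Put $R=\sum_bc_b\stbt1b01$. This operator multiplies Kirillov functions supported in $\cO_\pp$ by the function just described. A matrix calculation shows that
\begin{equation}\label{eq:conj}
 \stbt1{-b}01\,\Gamma_1(M)\,\stbt1b01\subset K\qquad\text{for }b\in p^{-r}\cO_\pp .
\end{equation}
To a cusp form $\cG$ of weight $(k+2m,k)$ we attach the form, anti-holomorphic in the first variable,
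\[ \cG^{\ah}(\tau_1,\tau_2;g)=\sum_{\xi\gg0}\cG\left(\stbt\xi001g\right)\,\xi_1^{k/2+m}\xi_2^{k/2}\exp\left(2\pi i\,\tfrac{\xi_2\tau_2-\xi_1\bar\tau_1}{\sqrt D}\right),\qquad\xi_i=\sigma_i(\xi). \]
For $\cG\in S_m$ and $e$ of weight $2m$ on $\Gamma_1(M)$, define
\[ [\cG,e]=\frac1{C}\int_{\Gamma_1(M)\backslash\cH}(R\cG)^{\ah}(\tau,\tau;1)\,e(\tau)\,y^{k+2m-2}\,\mathrm dx\,\mathrm dy,\qquad C=\frac{(k-1)!\,M^2}{\pi}\Big(\frac{\sqrt D}{4\pi}\Big)^k. \]
For even $j\ge4$ we use the Eisenstein series
\[ E_j(\tau)=M^j\,\frac{(j-1)!}{(2\pi i)^j}\sum_{(c,d)\ne(0,0)}\frac{\exp(2\pi ic/M)}{(c\tau+d)^j}. \]

\begin{proposition}\label{prop:period}\
 \begin{enumerate}[(i)]
  \item If $m\ge2$ and $\cG\in S_m$ is a normalised eigenform, then $[\cG,E_{2m}]=(-4)^{-m}\Lp(\cG,1-m)$.
  \item We have $[\cF,1]=\Res_{s=1}\Lp(\cF,s)$.
  \item The functional $[-,1]$ is non-zero on the generalised $\TT$-eigenspace of $\cF$ in $S_0$ if and only if $\Pi$ is distinguished.
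 \end{enumerate}
\end{proposition}

\begin{proof}
 This is Asai's integral; compare \cite[Theorem 5.3.2]{LLZ18}. For $m\ge0$ put
 \[ \mathbf E_m(\tau,s)=\frac{\pi^{m-s}\,\Gamma(s+m)M^{2s}}{(2\pi i)^{2m}}\sum_{(c,d)\equiv(0,1)\bmod M}\frac{y^{s-m}}{(c\tau+d)^{2m}\,|c\tau+d|_\infty^{2s-2m}}. \]
 The functional equation gives $M^{2m}\mathbf E_m(\tau,1-m)=E_{2m}$ for $m\ge2$ \cite[\S4.2]{LLZ14}, and Kronecker's limit formula gives $\Res_{s=1}\mathbf E_0=1$.

 If $\cG$ is a normalised eigenform, the Kirillov function of $R\cG$ at $\pp$ is the characteristic function of $\cO_\pp^\times$. Hence $(R\cG)^{\ah}(\tau,\tau;1)$ transforms under $\Gamma_0(M)$ with character $\omega_\cG|_\QQ$. Its constant term in $x$ comes from the rational $\xi$, and equals $\sum_{p\nmid n}a^\circ_{n\cO_F}(\cG)\,n^{k+m-1}e^{-4\pi ny/\sqrt D}$. Extracting $\gcd(c,d)$ and unfolding, we find
 \[ C\cdot[\cG,\mathbf E_m(-,s)]=\frac{\pi^{m-s}\,\Gamma(s+m)M^{2s}}{(2\pi i)^{2m}}\,\Gamma(s+k+m-1)\Big(\frac{\sqrt D}{4\pi}\Big)^{s+k+m-1}\Lp(\cG,s). \]
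 Setting $s=1-m$ gives (i), and taking the residue at $s=1$ for $m=0$ gives (ii).

 By strong multiplicity one, any $\cF'$ in the generalised eigenspace lies in $\Pi$, so it is new away from $\pp$. The elements $\stbt u001$ act through a finite group, hence by $\nu$. Therefore $R\cF'=\cF'(1)\,R\cF$, and (iii) follows from (ii) and Theorem \ref{thm:flicker}.
\end{proof}

\section{Families of coherent cohomology classes}

\subsection{Classical cohomology}\label{sec:classical}

Let $Y$ be the Shimura variety for $\Res_{F/\QQ}\GL_2$ of level $K$, which is smooth since $r$ is large. Let $X$ be a smooth projective toroidal compactification, with boundary $B$, viewed as an adic space over $\Cp$. Write $\Omega^1_X(\log B)=\Omega_1\oplus\Omega_2$, with $\Omega_i$ spanned by $2\pi i\,\mathrm d\tau_i$. Let $\cV_0$ be the canonical extension of the automorphic line bundle of weight $(k,2-k)$, and put $\cV_m=\cV_0\otimes\Omega_1^m$. We normalise the Hecke action unitarily, so that there is an equivariant isomorphism
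\begin{equation}\label{eq:square}
 \cV_m^{2}\cong\Omega_1^{k+2m}\otimes\Omega_2^{2-k}.
\end{equation}
We shall use the following standard facts, for $m\ge0$.
\begin{enumerate}[(a)]
 \item The cohomology of $\cV_m$ on each connected component of $B$ vanishes. Indeed, the component is a cycle of rational curves, on which $\cV_m$ is flat with monodromy $\pm\sigma_1(\eta)^{k+m-1}\ne1$, for a unit $\eta$ of infinite order.
 \item $H^0(X,\cV_m)=H^2(X,\cV_m)=0$. This follows from Serre duality and the fact that a Hilbert modular form with a non-positive weight is constant.
 \item Sending $\cG$ to the Dolbeault class of $\cG^{\ah}y_1^{k+2m-2}\mathrm d\bar\tau_1$ embeds $S_m$ in the Serre dual of $H^1(X,\cV_m)$. This is an isomorphism, apart from a complement coming from one-dimensional representations when $(k,m)=(2,0)$. See \cite{Ha}; by (a), all the cohomology is interior.
\end{enumerate}
We write $\langle-,-\rangle$ for the pairing of $S_m$ with $H^1(X,\cV_m)$, and let $\TT$ act on the latter by the transposed correspondences.

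\subsection{The first Hodge--Tate period}

At infinite level at $p$ there is a Hodge--Tate period map $(\pi_1,\pi_2)$ to $\PP^1\times\PP^1$; see \cite{Sch15}, and \cite[\S4]{BP} or \cite{RC} for the toroidal version. It satisfies $\pi_i(xg)=\sigma_i(g_p)^{-1}\pi_i(x)$ for $g\in\GL_2(\AA_{F,f})$, and it is constant on connected components of the boundary. Fixing a generator of $\ZZ_p(1)$, the Hodge--Tate sequence and the Kodaira--Spencer map give equivariant isomorphisms $\Omega_i\cong\pi_i^*T_{\PP^1}$. All of this is functorial in the Shimura datum.

Let $z$ be the coordinate of $\pi_1$, the point $z$ being the line spanned by $ze_1+e_2$. By a \emph{radius} we mean $\eps\in p^{\QQ}$ with $p^r<\eps\le p^{r+1}$. The conditions $|z|\le\eps$ and $|z|\ge\eps$ are $K$-invariant, so they define quasi-compact open subsets $X_{\le\eps}$ and $X_{\ge\eps}$ of $X$. For $\eps'<\eps$, the closure of $X_{\le\eps'}$ lies in $X_{\le\eps}$. By (a), the sheaves $\cV_m$ and $\cV_m(-B)$ have the same cohomology on each of these sets, and on $X$.

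Above $X_{\le\eps}$, the vector field $\partial_z$ is a frame of $\Omega_1$, which $K_\pp$ multiplies by functions congruent to $1$ modulo $p$. Call an \'etale-local frame $s$ of $\Omega_1$ \emph{admissible} if $s/\partial_z$ takes values in $\cO_\pp^\times(1+p\cO^+)$. Such frames exist, by approximating $\partial_z$ at finite level (cf.~\cite[\S4]{BP}). Let $\cW$ be the disc $|\kappa|\le|p|^e$, for $e$ large, so that $x^\kappa=\exp(\kappa\log x)$ is an analytic character of $\cO_\pp^\times(1+p\cO^+)$. The cocycle $(s/s')^\kappa$ defines by descent a line bundle $\Omega_1^\kappa$ on $X_{\le\eps}\times\cW$, with local frames $s^\kappa$. Put $\cV_\kappa=\cV_0\otimes\Omega_1^\kappa$. An \emph{integer weight} in $\cW$ is a multiple $m\ge0$ of $(q-1)p^e$; at such a weight $\cV_\kappa$ specialises to $\cV_m$. We shall shrink $\cW$ freely.

The generators of $\TT$ other than $U$ preserve $X_{\le\eps}$ and the admissible frames. The transpose of $U$ is
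\begin{equation}\label{eq:U}
 U^t=\sum_{c\in p^{2r}\cO_\pp/p^{2r}\pp}\gamma_c^*,\qquad\gamma_c=\stbt10c1\stbt{\varpi^{-1}}001,\qquad z(x\gamma_c)=\frac{\varpi z(x)}{1-cz(x)}.
\end{equation}
Thus $\varpi\gamma_c^*\partial_z=(1-cz)^2\partial_z$, so $\varpi\gamma_c^*$ preserves admissible frames. We obtain an action of $\TT$ on $R\Gamma(X_{\le\eps}\times\cW,\cV_\kappa)$, in which $U$ specialises to $\varpi^mU^t$ in weight $m$. By \eqref{eq:U}, the operator $U$ factors through restriction to any radius $\eps'$ with $|\varpi|\eps\le\eps'<\eps$. In particular it is compact.

\begin{proposition}\label{prop:restrict}
 Let $m\ge0$, and let $\eps'<\eps$ be radii.
 \begin{enumerate}[(i)]
  \item The restriction map $H^1(X,\cV_m)\to H^1(X_{\le\eps},\cV_m)$ is injective.
  \item For $i\ne1$, the restriction map $H^i(X_{\le\eps},\cV_m)\to H^i(X_{\le\eps'},\cV_m)$ is zero.
 \end{enumerate}
\end{proposition}

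\begin{proof}
 We may replace $\cV_m$ by $\cV_m(-B)$. By Theorem \ref{thm:hartogs}, a torsor under this sheaf which has a section over $X_{\le\eps}$ has a global section, which is (i). The same theorem for the trivial torsor, together with $H^0(X,\cV_m)=0$, gives (ii) for $i=0$.

 The space $X$ is spectral of dimension $2$, so it has cohomological dimension at most $2$, and so does $X_{\le\eps}$. This settles $i>2$, and shows that $H^2(X,-)$ is right exact. Hence $H^2(X,\cV_m)=0$ surjects onto the $H^2$ of the closure of $X_{\le\eps'}$. The map in (ii) for $i=2$ factors through the latter group.
\end{proof}

We regard $H^1(X,\cV_m)$ as a subspace of $H^1(X_{\le\eps},\cV_m)$, and call its elements \emph{classical}.

\subsection{The family through $\cF$}\label{sec:family}

\begin{proposition}\label{prop:family}
 Suppose $\cF$ has finite slope $h$. For $\cW$ small enough, the $\TT$-module $H^1(X_{\le\eps}\times\cW,\cV_\kappa)$ has a direct summand $\cM$, independent of $\eps$, such that:
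 \begin{enumerate}[(i)]
  \item $\cM$ is non-zero and finite free over $\cO(\cW)$, and $\cM_0$ is the generalised eigenspace of $H^1(X_{\le\eps},\cV_0)$ for the eigensystem of $\cF$;
  \item if $m$ is an integer weight with $h<k-1+2m$, then $\cM_m$ is a direct summand of $H^1(X,\cV_m)$;
  \item if $h<k-1$ and $\Pi_\pp$ is not induced from two equal characters, then $\cM$ has rank one.
 \end{enumerate}
\end{proposition}

\begin{proof}
 (i) The cohomology is computed by a bounded \v Cech complex of projective Banach $\cO(\cW)$-modules, with $U$ compact. So after shrinking $\cW$ it has a slope decomposition \cite[\S6]{BP}: the part on which $U$ has slopes at most $v(\lambda)$ is a perfect complex, and its formation commutes with specialisation. It is independent of $\eps$, because $U$ factors through restriction. By Proposition \ref{prop:restrict}(ii), its derived fibre at $0$ has cohomology only in degree $1$. After shrinking again, it is therefore a finite free module placed in degree $1$.

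 The image of $\TT\otimes\cO(\cW)$ in the endomorphisms of this module is finite over $\cO(\cW)$, and the ring of germs at $0$ is Henselian. So the projector onto the generalised eigenspace of $\cF$ at $\kappa=0$ lifts over a smaller disc. Let $\cM$ be its image. It is non-zero by (c) and Proposition \ref{prop:restrict}(i). We may assume that all eigenvalues of $U$ on all fibres of $\cM$ have valuation $v(\lambda)$.

 (ii) The fibre $\cM_m$ is a direct summand of $H^1(X_{\le\eps},\cV_m)$, so we need only show that it is classical. We follow the method of \cite[\S5]{BP}. Put $Z=X-X_{\le\eps}$. The quotient of $H^1(X_{\le\eps},\cV_m)$ by the classical classes is $Q=H^2_Z(X,\cV_m)=H^2_Z(X_{\ge\eps},\cV_m)$. In the coordinate $t=1/z$ we have $t(x\gamma_c)=(t(x)-c)/\varpi$. So if $x\gamma_c$ lies above $X_{\ge\eps}$, then $x$ lies above $Z$.

 Over $X_{\ge\eps}$, give $\Omega_1$ the norm for which $\partial_t$ has length $1$, and $\Omega_2$ the norm coming from the tangent bundle of $\PP^1$ over $\cO_{\Cp}$. Both are $K$-invariant, and by \eqref{eq:square} they give a norm on $\cV_m$, with unit ball $\cV_m^+$. On $\Omega_1$, the map $\gamma_c^*$ multiplies norms by $|\varpi|$. On $\Omega_2$ it is an isometry if $p$ is split, and otherwise changes norms by a factor between $|\varpi|$ and $|\varpi|^{-1}$. Hence on $\cV_m$ it multiplies norms by at most $|\varpi|^\beta$, where
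 \[ \beta=\tfrac k2+m-([F_\pp:\QQ_p]-1)\tfrac{k-2}2. \]
 So $\varpi^{-\beta}U^t$ acts on $H^2_Z(X_{\ge\eps},\cV_m^+)$. The image of this group in a finite-dimensional slope summand of $Q$ is open and bounded. (As in \emph{loc.~cit.}, this follows from Bartenwerfer's theorem that the higher cohomology of $\cO^+$ on a smooth affinoid is killed by a power of $p$.) Therefore the eigenvalues of $\varpi^mU^t$ on $Q$ have valuation at least $\beta+m$. The inequality $h<k-1+2m$ says exactly that $v(\lambda)<\beta+m$, so $\cM_m$ maps to zero in $Q$.

 (iii) By (ii) with $m=0$, the rank is the dimension of the generalised eigenspace of $\cF$ in $S_0$. A vector in this space is new away from $\pp$, and has Kirillov function $P(j)(\lambda/q)^j\nu(u)$ at $\pp$, for a polynomial $P$. Non-constant $P$ occur only if $\Pi_\pp$ is induced from two equal characters.
\end{proof}

\section{An improved $p$-adic $L$-function at every prime}

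\subsection{Families of Eisenstein series}

Let $H=X_1(M)$, and let $\Omega=\omega^2$ be its sheaf of logarithmic differentials. At infinite level, the Hodge--Tate map gives sections $\HT(e_1)$ and $\HT(e_2)=-z\HT(e_1)$ of $\omega$, and $\partial_z\in\ZZ_p^\times\cdot\HT(e_1)^2$. Here $e_1$ generates the $p$-part of the level structure. These two sections generate $\omega$, so by quasi-compactness there is a constant $n_p$, depending only on $p$, with
\begin{equation}\label{eq:HT}
 \max\big(|\HT(e_1)|,|\HT(e_2)|\big)\ge|p|^{n_p}
\end{equation}
for the norm on $\omega$ given by the semistable model. We assume that $r\ge n_p+3$. Define $H_{\le\eps}$ and $\Omega^\kappa$ as before.

Up to an Atkin--Lehner involution, the next family is of the usual ordinary kind. We construct it directly, to obtain a definite radius of overconvergence for all $p$. The idea of using the formal group is due to Katz \cite{Ka}; see also \cite{GHH}.

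\begin{proposition}\label{prop:eis}
 There is $\cE\in\kappa^{-1}H^0(H_{\le\eps}\times\cW,\Omega^\kappa)$ with $\cE(m)=E_{2m}$ for all integer weights $m>0$. Its residue at $\kappa=0$ is the constant $-\frac12$.
\end{proposition}

\begin{proof}
 \emph{Step 1: a generating function.} Let $(A,P)$ be a non-cuspidal point of $H$, let $\partial$ be a generator of the Lie algebra of its semistable model, and use $\partial$ to trivialise $\omega$. Let $\chi$ be the character of $A[M]$ given by the Weil pairing with $P$. Put $\ell=1+M$, and consider the rational function
 \[ \Theta(w)=\psi_\ell(\ell w)/\psi_\ell(w) \]
 on $A$, where $\psi_\ell(w)=\sigma(\ell w)/\sigma(w)^{\ell^2}$ is the division polynomial and $\sigma$ is the Weierstrass function. The divisor of $\Theta$ is supported on $A[\ell^2]-\{0\}$. We have $\Theta(0)=\ell^{1-\ell^2}$, and $\Theta(y)=1$ for $0\ne y\in A[M]$. Using the $p$-adic logarithm, set
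 \[ b_j=\sum_{y\in A[M]}\chi(y)\,(\partial^j\log\Theta)(y). \]
 From $\Theta=\sigma(\ell^2w)\sigma(\ell w)^{-\ell^2-1}\sigma(w)^{\ell^2}$, the relation $(\log\sigma)''=-\wp$, and $\ell y=y$, we get
 \begin{equation}\label{eq:b}
  b_0=(1-\ell^2)\log\ell,\qquad b_2=0,\qquad b_j=(\ell^j-1)(\ell^2-\ell^j)E_j\quad(j\ge4\text{ even}).
 \end{equation}

 \emph{Step 2: an estimate.} Let $\hat A$ be the formal group, an open unit disc with coordinate $T$. By the definition of the Hodge--Tate map, $\chi$ extends to an analytic character of $A[M]+\hat A$ with $\partial\chi=\mu\chi$, where $\mu\in\ZZ_p^\times\cdot\HT(e_1)$. Since $\ell$ is prime to $M$, the function $\Theta$ has no zero or pole on this group. So $\Theta(y+T)\in\Theta(y)(1+T\cO_{\Cp}[[T]])$ for $y\in A[M]$. Define an analytic function $f$ on $\hat A$ by
 \[ f(Mw)=\sum_{y\in A[M]}(\chi\log\Theta)(w+y). \]
 The series $[M](T)$ has Weierstrass degree at most $M^2$, so each point with $|T|\le|p|$ is of the form $Mw$ with $|T(w)|\le|p|^{1/M^2}$. Hence $|f|\le C_1$ on the disc $|T|\le|p|$, with $C_1$ depending only on $M$. It follows that $|\partial^jf(0)|\le C_1|p|^{-j}$.

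 Let $\Lambda$ be the linear form on $\Cp[x]$ with $\Lambda(x^j)=b_j$. Then $\Lambda((x+\mu)^j)=M^j\partial^jf(0)$, which has absolute value at most $C_1|p|^{(2r-1)j}$. Thus $\Lambda$ has norm at most $C_1$ for the supremum norm on the disc $|x+\mu|\le|p|^{2r-1}$.

 \emph{Step 3: interpolation.} On $H_{\le\eps}$ we have $|\mu|\ge|p|^{n_p+r+1}\ge|p|^{2r-2}$, by \eqref{eq:HT}. On an \'etale affinoid, choose an admissible frame $s$ of $\Omega$ with $s/\mu^2\equiv1\bmod p$. Then $|x^2/s-1|\le|p|$ on the disc of Step 2. So the analytic functions
 \[ \Delta_i=\sum_{j=0}^i(-1)^{i-j}\binom ij\frac{b_{2j}}{s^j}=\Lambda\big((x^2/s-1)^i\big) \]
 satisfy $|\Delta_i|\le C_1|p|^i$ away from the cusps, and hence everywhere. On $\cW$ we have $|\binom\kappa i|\le|\lfloor i/p\rfloor!|^{-1}\le p^{i/2}$. Therefore $b(\kappa)=s^\kappa\sum_i\binom\kappa i\Delta_i$ converges, and $b(m)=b_{2m}$ for all integer weights $m\ge0$. These weights are Zariski dense, so the local sections glue. By \eqref{eq:b}, the section
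 \[ \cE=\frac{b(\kappa)}{(\ell^{2\kappa}-1)(\ell^2-\ell^{2\kappa})} \]
 has the required values, and its residue is $\frac{(1-\ell^2)\log\ell}{2(\ell^2-1)\log\ell}=-\frac12$.
\end{proof}

\subsection{The improved $p$-adic $L$-function and its pole}

By \eqref{eq:conj}, for $b\in p^{-r}\cO_\pp$ the map $\tau\mapsto[(\tau,\tau),\stbt1b01]$ defines a finite morphism $\iota_b:H\to X$. We have $\iota_b^*\cV_0=\iota_b^*\Omega_i=\Omega$. So $\iota_b^!\cV_0[1]=\cO_H(\iota_b^*B-\mathrm{cusps})$, which has the canonical section $1$. By duality this gives a morphism $\iota_{b*}\cO_H\to\cV_0[1]$. Tensoring with $\Omega_1^m$ gives the Gysin map $H^0(H,\Omega^m)\to H^1(X,\cV_m)$, which is Serre dual to pullback along $\iota_b$. Let $\iota_*$ be the sum of these maps with the coefficients $c_b$. Computing with Dolbeault classes, and scaling the pairing $\langle-,-\rangle$ by a constant independent of $m$, we have
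\begin{equation}\label{eq:gysin}
 \langle\cG,\iota_*e\rangle=[\cG,e]\qquad\text{for }\cG\in S_m,\ e\in H^0(H,\Omega^m).
\end{equation}

Now $z\circ\iota_b=z-b$, and $|b|<\eps$. Hence $\iota_b^{-1}(X_{\le\eps})=H_{\le\eps}$ and $\iota_b^*\partial_z=\partial_z$, so $\iota_b^*\Omega_1^\kappa=\Omega^\kappa$. This holds whatever the decomposition of $p$ in $F$. Tensoring the same morphisms with $\Omega_1^\kappa$, we obtain a map
\[ \iota_*:H^0(H_{\le\eps}\times\cW,\Omega^\kappa)\longrightarrow H^1(X_{\le\eps}\times\cW,\cV_\kappa), \]
compatible with the classical ones at integer weights. Let $\HH$ be the direct limit of the target as $\eps$ decreases to $p^r$ and $\cW$ shrinks. By Proposition \ref{prop:restrict} and the sequence $0\to\cV_\kappa\xrightarrow{\kappa}\cV_\kappa\to\cV_0\to0$, multiplication by $\kappa$ is injective on $\HH$, and we have $\TT$-linear injections
\begin{equation}\label{eq:inj}
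 \HH/\kappa\HH\ \hookrightarrow\ \varinjlim_\eps H^1(X_{\le\eps},\cV_0)\ \hookleftarrow\ H^1(X,\cV_0).
\end{equation}
An element of $\kappa^{-1}\HH$ \emph{has a pole} if it does not lie in $\HH$.

\begin{definition}
 Put $\cZ=\kappa^{-1}\iota_*(\kappa\cE)\in\kappa^{-1}\HH$. If $\cF$ has finite slope, the \emph{improved $p$-adic Asai $L$-function} $\Lf\in\kappa^{-1}\cM$ is the projection of $\cZ$ to the direct summand $\cM$.
\end{definition}

\begin{theorem}\label{thm:pole}
 For any prime $p$, any $\Pi$, and any $\pp$-stabilisation $\cF$, conditions (i) and (ii) below are equivalent. If $\cF$ has finite slope, they are also equivalent to (iii).
 \begin{enumerate}[(i)]
  \item $\Pi$ is distinguished.
  \item $T\cZ$ has a pole for every $T\in\TT$ with $T\cF\ne0$.
  \item $\Lf$ has a pole at $\kappa=0$.
 \end{enumerate}
\end{theorem}

\begin{proof}
 Let $\rho=\iota_*(1)\in H^1(X,\cV_0)$, and let $\rho_\cF$ be its component in the generalised eigenspace of $\cF$. By \eqref{eq:gysin} and Proposition \ref{prop:period}(iii), condition (i) is equivalent to $\rho_\cF\ne0$.

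 By Proposition \ref{prop:eis}, the elements $\kappa\cZ$ and $-\frac12\rho$ have the same image in the middle term of \eqref{eq:inj}. So $T\cZ$ has a pole if and only if $T\rho\ne0$. Thus (ii) says that the annihilator of $\rho$ is contained in the maximal ideal of $\TT$ attached to $\cF$. As $H^1(X,\cV_0)$ is finite-dimensional, this also means that $\rho_\cF\ne0$.

 Finally, the projection to $\cM$ specialises at $0$ to the projection onto the generalised eigenspace. Hence
 \begin{equation}\label{eq:res}
  \Res_{\kappa=0}\Lf=-\tfrac12\rho_\cF\quad\text{in }\cM_0,
 \end{equation}
 and by Proposition \ref{prop:restrict}(i) this is non-zero in $\cM_0$ exactly when $\rho_\cF\ne0$.
\end{proof}

\subsection{Interpolating property}

For an integer weight $m>0$, the value $\cZ(m)$ is the classical class $\iota_*E_{2m}$. By \eqref{eq:gysin} and Proposition \ref{prop:period}(i), every normalised eigenform $\cG\in S_m$, of finite slope or not, satisfies
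\begin{equation}\label{eq:interp}
 \langle\cG,\cZ(m)\rangle=(-4)^{-m}\,\Lp(\cG,1-m).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 Part (1) follows from Theorem \ref{thm:pole}, equation \eqref{eq:res} and Proposition \ref{prop:period}(ii). For (2), Proposition \ref{prop:family}(ii) identifies the dual of $\cM_m$ with a $\TT$-stable direct summand of $S_m$. The elements $\stbt u001$ act on $\cM$ through a finite group, so they act by $\nu$ on every fibre. For $\cG$ in this summand we have $\langle\cG,\Lf(m)\rangle=\langle\cG,\cZ(m)\rangle$, and we apply \eqref{eq:interp}. Part (3) is Proposition \ref{prop:family}(iii).
\end{proof}

\begin{remark}\label{rem:compare}
 If $\cM$ has rank one, a basis of its dual specialises in weight $m$ to $\Omega(m)\cF_m$, where $\cF_m$ is a normalised eigenform and $\Omega(m)\ne0$ is the ratio of a $p$-adic and a complex period. Pairing this basis with $\Lf$ gives a scalar function with values $\Omega(m)(-4)^{-m}\Lp(\cF_m,1-m)$. In the split ordinary setting of \cite[\S3]{LZ}, and in its notation, the quantity interpolated there is this one multiplied by a constant and by
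 \[ \big(1-p^{-k}\alpha_1(m)\alpha_2(m)\big)^{-1}\big(1-p^{-k}\alpha_1(m)\beta_2(m)\big)^{-1}. \]
 This factor is analytic and non-zero at $m=0$, so it has no effect on the pole.
\end{remark}

\section{Twisted analogues}

Let $\chi$ be a Dirichlet character. We say $\Pi$ is \emph{$\chi$-distinguished} if $\omega_\Pi|_\QQ=\chi^{-2}$ and the period of some vector of $\Pi$ against $\chi\circ\det$ is non-zero. Since we have allowed any level and central character, twists need no further construction, even if $p$ divides the conductor of $\chi$.

\begin{corollary}
 The character $\chi$ extends to a finite-order Hecke character $\tilde\chi$ of $F$. For any finite-slope $\pp$-stabilisation of $\Pi\otimes\tilde\chi$, the function $\Lf$ has a pole at $\kappa=0$ if and only if $\Pi$ is $\chi$-distinguished.
\end{corollary}

\begin{proof}
 For the first claim it suffices to show that $\hat\ZZ^\times$ injects into the component group of $\AA_F^\times/F^\times$. An element of the kernel lies in the closure of the totally positive units in $\hat\cO_F^\times$. This closure is isomorphic to $\hat\ZZ$, by Chevalley's theorem, and Galois conjugation acts on it by inversion. So its only Galois-invariant element is $1$. Now $\Pi$ is $\chi$-distinguished if and only if $\Pi\otimes\tilde\chi$ is distinguished, and Theorem \ref{thm:main} applies.
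\end{proof}

\appendix

\section{An extension theorem}

\subsection{Setup}

We prove the following result, which involves no Hecke operators.

\begin{theorem}\label{thm:hartogs}
 Let $m\ge0$, let $\eps'<\eps$ be radii, and let $\cT$ be a torsor under $\cV_m(-B)$ on $X$. If $g_0$ is a section of $\cT$ over $X_{\le\eps}$, then its restriction to $X_{\le\eps'}$ extends to a section over $X$.
\end{theorem}

We replace $X$ by one of its connected components. By weak approximation, this is represented by an element $g\in\GL_2(\AA_{F,f})$ with $g_p=1$. Let $\Gamma=\SL_2(F)\cap gKg^{-1}$, which is torsion-free, and let $\Gamma_j$ be its subgroup of elements congruent to $1$ modulo $p^j$. Put $Y_j=\Gamma_j\backslash\cH^2$, let $X_j$ be the normalisation of $X$ in $Y_j$, and let $\tilde Y=\varprojlim Y_j$. The closure $\bar\Gamma$ of $\Gamma$ in $\SL_2(F\otimes\QQ_p)$ acts on $\tilde Y$, with $\pi_i(\gamma x)=\sigma_i(\gamma)\pi_i(x)$.

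Put $k_1=k+2m$. On $Y_j$ we have $\cV_m=\omega_1^{k_1}\omega_2^{2-k}$, where the $\omega_i$ are the Hodge line bundles. There are $\bar\Gamma$-equivariant linear maps $\HT_i:\Cp^2\to H^0(\tilde Y,\omega_i)$, the group acting on $\Cp^2$ via $\sigma_i$, and the kernel of $\HT_i$ at a point $x$ is the line $\pi_i(x)$.

For $W\subset X$ open and quasi-compact, let $I(W)$ be the Banach space of bounded sections of the completed structure sheaf, on the preimage of $W$ in $\tilde Y$, which tend to zero at the boundary.

\subsection{Two inputs from $p$-adic Hodge theory}

\begin{lemma}\label{lem:symbols}
 Let $C^\bullet$ be the \v Cech complex of $I$ for a finite cover of $X$ by quasi-compact opens. Then $C^0\to C^1$ is a closed embedding. Its image is the kernel of a continuous $\Gamma$-equivariant linear map from the $1$-cocycles to the space of bounded homomorphisms $\Div^0\PP^1(F)\to\Cp$.
\end{lemma}

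\begin{proof}
 Let $u$ denote the inclusion of $Y_j$ in $X_j$. The primitive comparison theorem for proper varieties (\cite[Theorem 3.13]{Sch13}, used as in \cite[Theorem IV.2.1]{Sch15}) gives almost isomorphisms
 \[ H^i_c(Y_j,\cO_{\Cp}/p^n)\longrightarrow H^i_{\text{\'et}}(X_j,u_!\cO^+/p^n). \]
 The left side is zero for $i=0$. For $i=1$ it is $\Hom_{\Gamma_j}(\Div^0\PP^1(F),\cO_{\Cp}/p^n)$, because the Borel--Serre bordification of $\cH^2$ is contractible and its boundary components are indexed by $\PP^1(F)$.

 The unit ball of $I(W)$ is almost isomorphic to $\varprojlim_n\varinjlim_jH^0(W\times_XX_j,u_!\cO^+/p^n)$. So a cocycle of small norm has a class modulo each $p^n$, and in the limit we obtain the required map. Suppose the image of a cocycle is zero. Since \v Cech $H^1$ injects into $H^1$, the cocycle becomes a coboundary modulo every $p^n$ after multiplication by $p$. The vanishing in degree $0$ shows that the primitives are almost unique. After another multiplication by $p$ they are compatible, and define a primitive in $C^0$. The same vanishing shows that $C^0\to C^1$ is bounded below.
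\end{proof}

\begin{theorem}[Pan \cite{Pan} for modular curves; Rodr\'iguez Camargo {\cite[\S1.1]{RC}} in general]\label{thm:sen}
 Let $f$ be a function on a quasi-compact open subset of $\tilde Y$ which is locally analytic for the action of $\bar\Gamma$. Let $x$ be a $\Cp$-point of this set, and $\mathfrak n_x\subset\mathfrak{sl}_2(\Cp)\oplus\mathfrak{sl}_2(\Cp)$ the nilpotent radical of the stabiliser of $(\pi_1(x),\pi_2(x))$. Then $(\mathfrak Xf)(x)=0$ for all $\mathfrak X\in\mathfrak n_x$.
\end{theorem}

\subsection{A vanishing result for modular symbols}

Let $\cA$ be the Banach space of functions of $v=(v_1,v_2)\in\Cp^2$ and $v'\in\Cp^2$, defined for $|v_1/v_2|\le\eps'$, of the form
\[ \phi(v,v')=v_2^{-k_1}\sum_{i\ge0}\phi_i(v')\,(v_1/v_2)^i, \]
where the $\phi_i$ are homogeneous polynomials of degree $k-2$ with $\|\phi_i\|\eps'^{\,i}\to0$. The group $\bar\Gamma$ acts on $v$ via $\sigma_1$ and on $v'$ via $\sigma_2$. Since $\sigma_1(\bar\Gamma)\subset K_\pp$, this gives a locally analytic action on $\cA$.

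\begin{lemma}\label{lem:units}
 Every $\Gamma$-equivariant homomorphism $\Div^0\PP^1(F)\to\cA$ is zero.
\end{lemma}

\begin{proof}
 Let $\phi$ be the image of $[c]-[0]$, for $c\ne0$. The torus of $\SL_2/F$ fixing $0$ and $c$ is split, so it meets $\Gamma$ in an element $\gamma=\stbt\eta0*{\eta^{-1}}$ with $\eta$ a totally positive unit different from $1$. This element fixes $\phi$. If $\phi_i$ is the first non-zero coefficient of $\phi$, we obtain
 \[ \sigma_1(\eta)^{k_1+2i}\,\phi_i(\sigma_2(\gamma)v')=\phi_i(v'). \]
 The eigenvalues of $\sigma_2(\gamma)$ on polynomials of degree $k-2$ are of the form $\sigma_1(\eta)^j$ with $2-k\le j\le k-2$. Since $k_1+2i>k-2$, this is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hartogs}}

Put $W_0=X_{\le\eps}$, and write $X_{\ge\eps}$ as a union of affinoids $W_1,\dots,W_n$. Choose sections $g_i$ of $\cT$ over $W_i$ for $i\ge1$. Above $X_{\ge\eps}$ we have $\HT_1(v)=(v_2-v_1/z)\HT_1(e_2)$, and $\HT_1(e_2)$ generates $\omega_1$, also along the boundary. As $\eps'<\eps$, the expression
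\[ \Xi(v,v')=\HT_1(v)^{-k_1}\HT_2(v')^{k-2} \]
is a bounded $\bar\Gamma$-invariant section of $\cV_m^{-1}\mathbin{\hat\otimes}\cA$ there. For $i\ne j$ we have $W_i\cap W_j\subset X_{\ge\eps}$, so we obtain a $\Gamma$-invariant cocycle
\[ (g_i-g_j)\,\Xi\in I(W_i\cap W_j)\mathbin{\hat\otimes}\cA. \]

The space $\cA$ has an orthonormal basis, so Lemma \ref{lem:symbols} remains true after applying $\mathbin{\hat\otimes}\cA$. The image of our cocycle is a $\Gamma$-equivariant homomorphism $\Div^0\PP^1(F)\to\cA$, which vanishes by Lemma \ref{lem:units}. Hence
\[ (g_i-g_j)\,\Xi=\Phi_i-\Phi_j\qquad\text{for unique }\Phi_i\in I(W_i)\mathbin{\hat\otimes}\cA. \]
By uniqueness the $\Phi_i$ are $\Gamma$-invariant, and by continuity they are $\bar\Gamma$-invariant. In other words, $\Phi_i(\gamma^{-1}x;v,v')=\Phi_i(x;\gamma v,\gamma v')$. So for fixed $(v,v')$ the function $\Phi_i(-;v,v')$ is locally analytic. Theorem \ref{thm:sen} now shows that, for each $\Cp$-point $x$, the element $\Phi_i(x;-,-)$ of $\cA$ is killed by $\mathfrak n_x$.

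The linear forms $\HT_1$ and $\HT_2$ at $x$ are also killed by $\mathfrak n_x$. The product $\Phi_i(x;v,v')\HT_1(v)^{k_1}$ is a rigid-analytic function of $v_1/v_2$ on a disc, killed by a non-zero vector field, so it is independent of $v$. As a polynomial in $v'$ it is killed by the second factor of $\mathfrak n_x$, so it is a multiple of $\HT_2(v')^{k-2}$. Thus
\begin{equation}\label{eq:s}
 \Phi_i(x;v,v')\,\HT_1(v)^{k_1}=s_i(x)\,\HT_2(v')^{k-2}
\end{equation}
for a unique $s_i(x)$ in the fibre of $\cV_m$ at $x$.

Take $v=e_2$ in \eqref{eq:s}, and take $v'$ to be whichever of $e_1,e_2$ makes $\HT_2(v')$ larger. This shows that $s_i$ is a bounded section of $\cV_m$ on the preimage of $W_i$ in $\tilde Y$, tending to zero at the boundary. It is $\bar\Gamma$-invariant, and $s_i-s_j=g_i-g_j$. If $|z(x)|\le\eps'$, we may instead take $v$ on the line $\pi_1(x)$, and we find $s_0(x)=0$.

Being invariant, the $s_i$ descend to $Y_0$. Averaging over the fibres of the finite \'etale map $Y_0\to X-B$, we may assume that they are defined on $W_i-B$; the two properties just proved are preserved. By the Riemann extension theorem, $s_i$ extends to a section of $\cV_m(-B)$ over $W_i$. The sections $g_i-s_i$ of $\cT$ then glue to a global section, which equals $g_0$ on $X_{\le\eps'}$. \qed

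\end{document}
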